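\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\re}{\operatorname{Re}}

\title{Growth behaviour of infinite friezes of acyclic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baur, Fellner, Parsons and Tschabold proved that the two friezes of a triangulated annulus grow at the same rate, and this has since been extended to all affine types. We remove the affine hypothesis. For every connected acyclic quiver of infinite representation type and every complex specialisation of its cluster algebra, the friezes of all regular Auslander--Reiten components have a common growth rate.

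For wild quivers these friezes are in general not periodic, and the result comes from a dichotomy with a gap. Either a single character of the Grothendieck group governs the asymptotics of all the friezes, or all of them grow at a strictly lower order. Positive specialisations are of the first kind, and we characterise the integral specialisations of the second kind.
\end{abstract}

\maketitle

\section{Introduction}

Friezes go back to Coxeter \cite{Cox}, whose patterns have finitely many rows. Here we are concerned with the infinite friezes studied in \cite{BPT,BFPT}.

By a \emph{frieze} we mean an array $(m_{i,j})_{j-i\ge-2}$ of complex numbers
\[
\begin{array}{cccccccccc}
&0&&0&&0&&&&\\
&&1&&1&&1&&&\\
\cdots&&&m_{0,0}&&m_{1,1}&&m_{2,2}&&\cdots\\
&&&&m_{0,1}&&m_{1,2}&&m_{2,3}&\\
&&&&&\ddots&&\ddots&&\ddots
\end{array}
\]
with $m_{i,i-2}=0$ and $m_{i,i-1}=1$, obtained from its \emph{quiddity row} $a_i=m_{i,i}$ by the equivalent recursions
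\begin{equation}\label{eq:rec}
m_{i,j}=a_jm_{i,j-1}-m_{i,j-2},\qquad m_{i,j}=a_im_{i+1,j}-m_{i+2,j}\qquad(i\le j).
\end{equation}
These are the tame infinite friezes of \cite{BFPT}, with complex entries and without any assumption of periodicity. They obey the unimodular rule $m_{i,j}m_{i+1,j+1}-m_{i,j+1}m_{i+1,j}=1$. The word ``wild'' below always refers to a quiver.
\medskip

Baur, Fellner, Parsons and Tschabold attached to an $r$-periodic frieze the \emph{growth coefficient} $s=m_{1,r}-m_{2,r-1}$, and showed that $m_{i,j+2r}=s\,m_{i,j+r}-m_{i,j}$ \cite[Theorem~2.5]{BFPT}. They proved that the friezes of the two boundaries of a triangulated annulus have the same growth coefficient \cite[Theorem~3.4]{BFPT}, so that both grow exponentially at the same rate.

These two friezes come from two tubes in the Auslander--Reiten quiver of a quiver of affine type $A$. The equality of growth coefficients was extended to affine type $D$ by Baur, Bittmann, Gunawan, Todorov and Y{\i}ld{\i}r{\i}m \cite{BBGTY}, to all affine quivers by Baur, Felikson, Prasad, Tumarkin and Y{\i}ld{\i}r{\i}m \cite{BFPTY}, and to all affine types by Plamondon and Stella \cite{PS}.

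The construction of the friezes is not restricted to affine type. Let $Q$ be any connected acyclic quiver which is not of Dynkin type, and let $f$ be a homomorphism from its cluster algebra to $\CC$. Every regular component of the Auslander--Reiten quiver gives a frieze, whose entry $m_{i,j}$ is the value of $f$ on the cluster character of a module $M_{i,j}$. If $Q$ is wild, the components are not periodic and growth coefficients are no longer available.
\medskip

Our main result is that the friezes still grow at the same rate. For \emph{every} such $Q$ and \emph{every} $f$, the limit
\[
\gamma(f)=\lim_{j\to\infty}\frac{\log\max\bigl(|m_{i,j}|,|m_{i+1,j}|,|m_{i,j-1}|,|m_{i+1,j-1}|\bigr)}{\dim M_{i,j}}
\]
exists, and it depends neither on $i$ nor on the component (Theorem~\ref{thm:main}). For a triangulated annulus this is equivalent to \cite[Theorem~3.4]{BFPT}. We take the affine case from the articles above; our contribution is the wild case. The modules need not be rigid, and $f$ may take arbitrary complex values, including zero.

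In wild type we prove more. Let $\rho>1$ be the spectral radius of the Coxeter transformation. There is $\theta<\rho$, depending only on $Q$, such that for each $f$ one of two things happens (Theorem~\ref{thm:dynamics} and Proposition~\ref{prop:entries}). Either $\log^+|m_{i,j}|=O(\theta^j)$ in all components, or there is a single character $\lambda$ of the Grothendieck group such that $m_{i,j}/\lambda(\dv M_{i,j})$ converges along every diagonal of every component, with a non-zero limit for at least one of any two neighbouring diagonals. This \emph{growth character} takes the place of the growth coefficient. It determines $f$, and we identify the characters which occur.

The difficulty lies in the cancellation which may occur in the exchange relations when $f$ is not positive. We deal with it in Section~\ref{sec:relating} by showing that the cluster algebra of a wild quiver admits a division with remainder. Section~\ref{sec:wild} contains the dichotomy and the proof of the main theorem. In Section~\ref{sec:integral} we show that in wild type $\gamma(f)>0$ for all positive $f$, and we determine when $\gamma(f)=0$ for integral $f$. A lemma on the convergence of a recursion is proved in Appendix~\ref{app}.
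\medskip

The closest earlier result in wild type is due to Lee, Li, Mills, Schiffler and Seceleanu \cite{LLMSS}. They showed that when the initial cluster is sent to $1$, the logarithms of the preprojective cluster variables grow like $\rho^t$. Ishibashi and Kano \cite{IK} studied the entropy of the underlying cluster transformation. Our point of view is borrowed from complex dynamics: $\gamma$ and $\lambda$ are analogues of the Green function and the B\"ottcher coordinate of a H\'enon map \cite{HO}, and the weight in Section~\ref{sec:relating} is an eigenvaluation in the sense of Favre and Jonsson \cite{FJ}. For automorphisms of affine surfaces, the setting of quivers with two vertices, Green functions are treated by Abboud \cite{Ab}.

\section{Growth rates of friezes of acyclic type}\label{sec:rates}

We measure a frieze by the matrices formed from its diamonds. By \eqref{eq:rec},
\begin{equation}\label{eq:D}
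D_{i,j}:=\begin{pmatrix}m_{i,j}&-m_{i+1,j}\\ m_{i,j-1}&-m_{i+1,j-1}\end{pmatrix}
=\begin{pmatrix}a_j&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_i&-1\\1&0\end{pmatrix}.
\end{equation}
Since $\det D_{i,j}=1$, the operator norm $\|D_{i,j}\|$ is at least $1$. We use diamonds because a single diagonal may tend to zero, even in a periodic frieze of exponential growth. We write $\log^+=\max(\log,0)$, and $|d|=\sum|d_i|$ for $d\in\RR^n$.

Throughout, $Q$ is a connected acyclic quiver which is not of Dynkin type. Its vertices $1,\dots,n$ are numbered so that $i>j$ for every arrow $i\to j$. Modules are finite-dimensional complex representations of $Q$. We denote the indecomposable projectives and injectives by $P_i$ and $I_i$, the Auslander--Reiten translation by $\tau$, the standard basis of $\ZZ^n$ by $(\alpha_i)$, and the Euler form by $\langle d,e\rangle=\sum_id_ie_i-\sum_{i\to j}d_ie_j$. The cluster character \cite{CC} of a module $M$ with dimension vector $d$ is
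\[
X_M=\sum_e\chi(\operatorname{Gr}_eM)\prod_ix_i^{-\langle e,\alpha_i\rangle-\langle\alpha_i,d-e\rangle},
\]
where $\operatorname{Gr}_eM$ is the variety of submodules of dimension vector $e$. Let $\cA\subset\CC[x_1^{\pm1},\dots,x_n^{\pm1}]$ be the coefficient-free cluster algebra of $Q$ over $\CC$. We use the following known facts.

\begin{itemize}
\item[(F1)] The algebra $\cA$ is generated by $\cG=\{x_1,\dots,x_n,x_1',\dots,x_n'\}$, where $x_i'$ is obtained by mutating the initial cluster at $i$ \cite{BFZ}.
\item[(F2)] The non-initial cluster variables are the $X_M$ with $M$ rigid and indecomposable. The denominator vector of such an $X_M$ is $\dv M$ \cite{CK}.
\item[(F3)] Cluster characters are compatible with mutation \cite{DWZ,Pl}. Hence every $X_M$ is a Laurent polynomial over $\ZZ$ in every cluster, and so lies in $\cA$ by \cite{Mu}. Moreover, mutation at $1,\dots,n$ in turn gives an automorphism $\sigma$ of $\cA$ with $\sigma(x_i)=X_{P_i}$, $\sigma(X_{I_i})=x_i$, and $\sigma(X_M)=X_{\tau^{-1}M}$ for $M$ indecomposable and not injective.
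\end{itemize}
The cluster variables $x_i(t):=\sigma^t(x_i)$ satisfy the exchange relations
\begin{equation}\label{eq:mesh}
x_i(t)x_i(t+1)=1+y_i(t),\qquad y_i(t):=\prod_{j\to i}x_j(t)\prod_{i\to j}x_j(t+1).
\end{equation}

A regular component $\mathcal R$ is a tube if $Q$ is affine, and has shape $\ZZ A_\infty$ if $Q$ is wild. Label its quasi-simple modules $R_i=\tau^{-i}R_0$, and let $M_{i,j}$ be the module in $\mathcal R$ with quasi-socle $R_i$ and quasi-length $j-i+1$. Thus $\dv M_{i,j}=\dv R_i+\dots+\dv R_j$.
\begin{itemize}
\item[(F4)] The elements $X_{M_{i,j}}$ satisfy \eqref{eq:rec}, with $a_i=X_{R_i}$ \cite{Du}.
\end{itemize}

\begin{defn}
A \emph{specialisation} is a homomorphism of $\CC$-algebras $f\colon\cA\to\CC$. The \emph{frieze of $\mathcal R$ at $f$} has entries $m_{i,j}=f(X_{M_{i,j}})$. We call $f$ \emph{positive} if all $f(x_i)$ are positive reals, and \emph{integral} if all $f(x_i)$ and all $f(X_M)$ are integers.
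\end{defn}

Sending the variables of any one cluster to $1$ gives a positive integral specialisation. For an annulus, the choice of a cluster is the choice of a triangulation.

\begin{ex}
Let $Q$ have three arrows $2\to1$, and let $f(x_1)=f(x_2)=1$. Indecomposable modules $R_0$ of dimension vectors $(1,1)$ and $(2,1)$ lie in different components. For the first we find $a_0=3$, $a_1=41$, $m_{0,1}=122$ and $\dim M_{0,1}=9$. For the second we find $a_0=5$, $a_1=14803$, $m_{0,1}=74014$ and $\dim M_{0,1}=21$. The normalised logarithms are already close:
\[
\tfrac19\log122\approx0.5338,\qquad\tfrac1{21}\log74014\approx0.5339.
\]
\end{ex}

The following is our main result.

\begin{thm}\label{thm:main}
Let $Q$ be a connected acyclic quiver which is not of Dynkin type, and let $f$ be any specialisation. There is a real number $\gamma(f)\ge0$ such that, for the frieze at $f$ of every regular component and for every $i\in\ZZ$,
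\[
\lim_{j\to\infty}\frac{\log\|D_{i,j}\|}{\dim M_{i,j}}=\gamma(f).
\]
\end{thm}

\begin{proof}[Proof in the affine case]
Let $\delta$ be the minimal positive imaginary root. In a tube of rank $r$ we have $\dv M_{1,r}=\delta$. The element $X_{M_{1,r}}-X_{M_{2,r-1}}$ of $\cA$, where the second term is read as $0$ for $r=1$ and as $1$ for $r=2$, is the same for all tubes; see \cite[Section~4]{BFPTY}, which builds on \cite{DXX}, and \cite[Theorem~2.10]{PS}. Its value $s$ under $f$ is the trace of $D_{i,i+r-1}$ for every $i$. Write $s=S+S^{-1}$ with $|S|\ge1$. By \eqref{eq:D} and the spectral radius formula, the limit equals $\log|S|/|\delta|$.
\end{proof}

The wild case is proved in Section~\ref{sec:wild}. Note that a real $s\ge2$ is determined by $|S|$, so for a triangulated annulus the theorem says exactly that the two growth coefficients agree.

\begin{rem}
Passing to the opposite quiver gives the same statement for South-West diagonals, that is, for $i\to-\infty$. In wild type the rates in the two directions can differ, since replacing $f$ by $f\sigma$ multiplies one by $\rho$ and divides the other by $\rho$.
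\end{rem}

\begin{rem}
Since $f$ is arbitrary, the theorem also applies to acyclic skew-symmetrisable cluster algebras of infinite type. Such an algebra is a quotient of the cluster algebra of an unfolding $Q$, and its cluster variables are images of cluster variables \cite{De}. Each of its specialisations is therefore a specialisation of $\cA$.
\end{rem}

\section{Relating the cluster variables of a wild quiver}\label{sec:relating}

From now on $Q$ is wild. In this section we show that, after enough applications of $\sigma$, the values of the generators of $\cA$ have comparable sizes up to a small error.

Let $\Phi$ be the automorphism of $\ZZ^n$ with $\Phi(\dv I_i)=-\dv P_i$. It sends $\dv M$ to $\dv\tau^{-1}M$ if $M$ has no injective summand, and
\[
\langle d,e\rangle=-\langle\Phi e,d\rangle=\langle\Phi d,\Phi e\rangle.
\]
By results of de la Pe\~na and Takane \cite{PT} and Ringel \cite{Ri} (see also \cite[Section~3]{Ke}), there are $\rho>1$, a vector $v\in\RR_{>0}^n$ with $|v|=1$, and a linear form $w$ on $\RR^n$ such that
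\begin{equation}\label{eq:cox}
\rho^{-t}\Phi^td\to w(d)\,v\quad(d\in\RR^n),\qquad\|\Phi^{\pm t}\|=O(\rho^t)\qquad\text{as }t\to\infty,
\end{equation}
and $w(\dv M)>0$ for every non-zero preprojective or regular module $M$. In particular $\Phi v=\rho v$, $w\circ\Phi=\rho w$ and $w(v)=1$.

We index the Laurent monomials by $d\in\ZZ^n$, setting $z^d=\prod_ix_i^{-\langle\alpha_i,d\rangle}$. Put $p_i(t)=\Phi^{t-1}(\dv P_i)$. Then $w(p_i(t))>0$ for all $t$, we have $x_i=z^{p_i(0)}$, and
\begin{equation}\label{eq:X}
X_M=\sum_e\chi(\operatorname{Gr}_eM)\,z^{\dv M-e-\Phi^{-1}e}.
\end{equation}

Let $\cS$ be the ring of formal sums $\phi=\sum c_dz^d$ which have, for each real $W$, only finitely many non-zero terms with $w(d)\ge W$. The \emph{weight} $w(\phi)$ is the largest $w(d)$ with $c_d\ne0$, and $w(0)=-\infty$. We call $\phi$ \emph{monic with exponent $d$} if $w(\phi-z^d)<w(d)$. The monic elements form a group under multiplication, in which exponents add.

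If $M$ has no preinjective summand, then neither has any of its submodules. So \eqref{eq:X} shows that $X_M$ is monic with exponent $\dv M$. For $t\ge0$, it follows that $x_i(t)$ is monic with exponent $p_i(t)$, and hence that the rational function $\sigma^t(z^d)$ expands to a monic element of $\cS$ with exponent $\Phi^td$. For a Laurent polynomial $a$, the terms of highest weight in $\sigma^ta$ are thus obtained from those of $a$ by $z^d\mapsto z^{\Phi^td}$. Consequently
\begin{equation}\label{eq:eigen}
w(\sigma^ta)=\rho^tw(a)\qquad(t\ge0),
\end{equation}
and $a$ is monic if and only if $\sigma^ta$ is. By (F2) and (F3), every cluster variable is therefore monic and of positive weight.

We define the \emph{size} of a specialisation by
\[
H(f)=\max\Bigl(1,\ \max_{g\in\cG}\frac{\log|f(g)|}{w(g)}\Bigr).
\]

\begin{thm}\label{thm:compare}
For every $\eta>0$ and every sufficiently large integer $T$, there is a constant $B$ such that
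\[
H(f\sigma^T)\le\frac{\log^+|f(\sigma^Th)|}{w(h)}+\eta\rho^TH(f)+B
\]
for all $h\in\cG$ and all specialisations $f$.
\end{thm}

The proof expands a large power of one generator in powers of another, with coefficients of bounded weight. We first need enough monic elements in $\cA$.

\begin{lem}\label{lem:cone}
There is an open cone $U\subset\RR_{>0}^n$ containing $v$ such that every $d\in U\cap\ZZ^n$ is the dimension vector of a module without preinjective summands.
\end{lem}

\begin{proof}
For $I=\tau^tI_i$ with $t\ge0$, we have $\langle\dv I,v\rangle=-\langle\Phi^{t+1}v,\dv I_i\rangle=-\rho^{t+1}v_i$, while $\dim I=O(\rho^t)$. Hence there is an open cone $U\subset\RR^n_{>0}$ containing $v$ on which $\langle\dv I,-\rangle$ is negative for all indecomposable preinjective modules $I$.

Given $d\in U\cap\ZZ^n$, choose $M$ of dimension vector $d$ with $\dim\operatorname{End}M$ minimal. Suppose that $M=I\oplus N$ with $I$ as above. The middle term of a non-split extension has a smaller endomorphism algebra than the direct sum of its end terms, so $\operatorname{Ext}^1(I,N)=0$. As $I$ is rigid, we get $\langle\dv I,d\rangle=\dim\operatorname{Hom}(I,M)>0$, a contradiction.
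\end{proof}

\begin{prop}[Division with remainder]\label{prop:division}\hfill
\begin{itemize}
\item[$(a)$] For every $\phi\in\cS$ there is $q\in\cA$ with $w(\phi-q)\le1$.
\item[$(b)$] Let $h\in\cA$ be monic with $w(h)>0$, let $k\ge0$ be an integer, and let $a\in\cA$ satisfy $w(a)\le(k+1)w(h)+1$. Then $a=\sum_{l=0}^kb_lh^l$ with $b_l\in\cA$ and $w(b_l)\le w(h)+1$.
\end{itemize}
\end{prop}

\begin{proof}
$(a)$ Choose a rational polyhedral cone $\Sigma\subset U\cup\{0\}$ with $v$ in its interior. By Gordan's lemma, the monoid $\Sigma\cap\ZZ^n$ is finitely generated. By Lemma~\ref{lem:cone}, its generators are the exponents of monic elements $E_1,\dots,E_m$ of $\cA$.

For $K>0$, consider the convex cone $\Gamma=\{e\in\RR^n:|e|\le Kw(e)\}$. Call a monic element with exponent $d$ \emph{$\Gamma$-monic} if all its terms $z^b$ have $b\in d-\Gamma$. These elements again form a group. Fix $K$ so large that $E_1,\dots,E_m$ are $\Gamma$-monic and that $\Gamma$ contains all $p_i(t)$ with $t\ge0$; the latter is possible by \eqref{eq:cox}. This choice has two consequences.

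First, every $b\in\Sigma\cap\ZZ^n$ is the exponent of a $\Gamma$-monic element $E(b)\in\cA$, namely a product of the $E_k$. Second, submodules of preprojective modules are preprojective. So in \eqref{eq:X} for a preprojective $M$, each $e+\Phi^{-1}e$ is a sum of vectors $p_i(t)$ with $t\ge0$. Hence all $x_i(t)$, and therefore all $\sigma^t(z^d)$, are $\Gamma$-monic for $t\ge0$.

Fix $\kappa\in(0,1)$ such that $\Sigma$ contains the closed ball of radius $2K\kappa$ about $v$. We claim that for every $d\in\ZZ^n$ with $w(d)>0$ there is $q_d\in\cA$ with
\begin{equation}\label{eq:drop}
w(z^d-q_d)\le(1-\kappa)w(d).
\end{equation}
By \eqref{eq:cox}, we can choose $t\ge0$ such that $|\Phi^td-Wv|\le K\kappa W$, where $W=\rho^tw(d)$. A lattice point $b\in\Phi^td-\Gamma$ with $w(b)\ge(1-\kappa)W$ satisfies $|\Phi^td-b|\le K\kappa W$. There are thus finitely many such points, and all of them lie in $\Sigma$. Starting from $\sigma^t(z^d)$, go through these points in order of non-increasing weight, and at each one subtract the multiple of $E(b)$ which removes the term $z^b$. Each subtraction introduces only terms of weight less than $w(b)$, with exponents in $b-\Gamma\subset\Phi^td-\Gamma$. We end with $q'\in\cA$ such that $w(\sigma^t(z^d)-q')\le(1-\kappa)W$. By \eqref{eq:eigen}, the element $q_d=\sigma^{-t}q'$ satisfies \eqref{eq:drop}.

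Now suppose that $w(\phi)>1$. Apply \eqref{eq:drop} to the finitely many terms of $\phi$ of weight greater than $(1-\kappa)w(\phi)$. This gives $q\in\cA$ with $w(\phi-q)\le(1-\kappa)w(\phi)$. As $\kappa$ is fixed, finitely many repetitions prove $(a)$.

$(b)$ We use induction on $k$, the case $k=0$ being trivial. For $k\ge1$, choose $q\in\cA$ with $w(a/h-q)\le1$. Then $b_0=a-qh$ lies in $\cA$ and has weight at most $w(h)+1$. Since $w(q)\le kw(h)+1$, the induction hypothesis applies to $q$.
\end{proof}

The next lemma turns a bound on the weight into a bound on values. What matters is that $C$ does not depend on $a$.

\begin{lem}\label{lem:size}
There is a constant $C$, depending only on $Q$, with the following property. Let $W\ge1$ and let $a\in\cA$ satisfy $w(a)\le W$. Then for every sufficiently large $t$ there is a constant $B$ such that
\[
\log^+|f(\sigma^ta)|\le CW\rho^tH(f)+B\qquad\text{for all specialisations }f.
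\]
\end{lem}

\begin{proof}
The constants $C_1,C_2$ below depend only on $Q$. By (F2), for $t\ge1$ the pole order of $x_i(t)$ along $x_k=0$ is $p_i(t)_k$. That of $\sigma^t(z^d)$ is therefore $(\Phi^td)_k=\rho^t(w(d)v_k+o(1))$. As $a$ has finitely many terms, the pole order of $\sigma^ta$ is at most $2W\rho^t$ for large $t$. Together with \eqref{eq:eigen}, this shows that each monomial $\prod x_k^{e_k}$ of the Laurent polynomial $\sigma^ta$ satisfies
\[
e_k\ge-2W\rho^t\quad\text{for all }k,\qquad\sum_ke_kw(x_k)\le W\rho^t.
\]
Since all $w(x_k)$ are positive, it follows that $\sum|e_k|\le C_1W\rho^t$.

Embed $\operatorname{Spec}\cA$ in affine space by means of $\cG$. Let $Y$ be the normalisation of its projective closure, and let $Z$ be the pull-back to $Y$ of the hyperplane at infinity. Along each of the finitely many components of $Z$, the monomial $\prod x_k^{e_k}$ has a pole of order at most $C_2\sum|e_k|$. The function $\sigma^ta$ is regular away from $Z$. As $Y$ is normal, it is a global section of $\mathcal O_Y(NZ)$ for $N=\lceil C_1C_2W\rho^t\rceil$. By compactness of $Y(\CC)$, this section is bounded in the Fubini--Study metric. Thus $|f(\sigma^ta)|\le B'\max(1,\max_{g\in\cG}|f(g)|)^N$ with $B'$ independent of $f$, and the lemma follows.
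\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Choose an integer $N\ge1$ with $C(w(h)+1)\le\eta Nw(g)$ for all $g,h\in\cG$. For each pair $g,h$, Proposition~\ref{prop:division} gives
\[
g^N=\sum_{l=0}^kb_lh^l,\qquad k=\lfloor Nw(g)/w(h)\rfloor,\qquad w(b_l)\le w(h)+1.
\]
Only finitely many elements $b_l$ occur, so for large $T$ Lemma~\ref{lem:size} applies to all of them. Applying $f\sigma^T$, we obtain
\[
N\log|f(\sigma^Tg)|\le\frac{Nw(g)}{w(h)}\log^+|f(\sigma^Th)|+C(w(h)+1)\rho^TH(f)+B'
\]
with $B'$ independent of $f$. Divide by $Nw(g)$ and take the maximum over $g$.
\end{proof}

\section{Growth behaviour of friezes of wild type}\label{sec:wild}

A \emph{character} is a homomorphism $\lambda\colon\ZZ^n\to\CC^*$. We extend $\log|\lambda|$ to a linear form on $\RR^n$, and call its value $\sum_iv_i\log|\lambda(\alpha_i)|$ at $v$ the \emph{rate} of $\lambda$.

\begin{defn}
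A character $\lambda$ of positive rate is a \emph{growth character} for $f$ if, for some $c>0$ and all $i$,
\[
f(x_i(t))=\lambda(p_i(t))\bigl(1+O(e^{-c\rho^t})\bigr)\qquad\text{as }t\to\infty.
\]
We call $f$ \emph{escaping} if it has a growth character.
\end{defn}

Clearly $\lambda$ is a growth character for $f$ if and only if $\lambda\circ\Phi$ is one for $f\sigma$.

\begin{thm}[Dynamics in wild type]\label{thm:dynamics}
There is $\theta\in(1,\rho)$, depending only on $Q$, such that every specialisation $f$ has exactly one of the following behaviours as $t\to\infty$.
\begin{itemize}
\item[$(a)$] It has a growth character $\lambda$, and for every monic $a\in\cA$ with exponent $d$ there is $c>0$ with
\[
f(\sigma^ta)=\lambda(\Phi^td)\bigl(1+O(e^{-c\rho^t})\bigr).
\]
\item[$(b)$] For every $a\in\cA$, we have $\log^+|f(\sigma^ta)|=O(\theta^t)$.
\end{itemize}
Moreover, $f\mapsto\lambda$ is a bijection from the escaping specialisations to the characters of positive rate.
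\end{thm}

We use the following lemma, which is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:trap}\hfill
\begin{itemize}
\item[$(i)$] There are $\varepsilon\in(0,1)$ and $H_0$ such that $f$ is escaping whenever $H(f)\ge H_0$ and $\log|f(x_i)|\ge(1-\varepsilon)H(f)w(x_i)$ for all $i$.
\item[$(ii)$] A specialisation has at most one growth character. Every character of positive rate is the growth character of exactly one specialisation.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:dynamics}]
The last assertion is Lemma~\ref{lem:trap}$(ii)$.

Suppose that $f$ has a growth character $\lambda$, of rate $\gamma$, and let $a=\sum c_bz^b\in\cA$ be monic with exponent $d$. For large $t$ all $f(x_i(t))$ are non-zero, and we may substitute them into this Laurent polynomial:
\[
f(\sigma^ta)=\sum_bc_b\,\lambda(\Phi^tb)\bigl(1+O(e^{-c\rho^t})\bigr).
\]
By \eqref{eq:cox} we have $\log|\lambda(\Phi^tb)|=\rho^t(\gamma w(b)+o(1))$. So the term $b=d$ dominates, and $(a)$ holds with a possibly smaller $c$. Taking $a=x_1$ shows that $(b)$ fails for every $\theta<\rho$.

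Now apply Theorem~\ref{thm:compare} with $\eta=\varepsilon/2$ and with $T$ so large that $\rho^T>2$. Set $\theta=2^{-1/T}\rho$. Suppose that $f$ is not escaping, and write $h_t=H(f\sigma^t)$. No $f\sigma^t$ satisfies the hypotheses of Lemma~\ref{lem:trap}$(i)$. So for each $t$, either $h_{t+T}<H_0$, or there is $i$ with
\[
\frac{\log^+|f(\sigma^{t+T}x_i)|}{w(x_i)}\le(1-\varepsilon)h_{t+T}.
\]
In the second case, Theorem~\ref{thm:compare} for $f\sigma^t$ gives $\varepsilon h_{t+T}\le\frac\varepsilon2\rho^Th_t+B$. In both cases $h_{t+T}\le\theta^Th_t+B'$ for a constant $B'$. As $\theta>1$, we conclude that $h_t=O(\theta^t)$. This implies $(b)$, because $\cG$ generates $\cA$.
\end{proof}

We pass from the quiddity rows to the other entries.

\begin{prop}\label{prop:entries}
Let $f$ have growth character $\lambda$, and let $(m_{i,j})$ be the frieze at $f$ of any regular component. Then the limits
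\[
\ell_i=\lim_{j\to\infty}\frac{m_{i,j}}{\lambda(\dv M_{i,j})}\qquad(i\in\ZZ)
\]
exist. They tend to $1$ as $i\to\infty$, and no two consecutive ones vanish. If $f$ is integral, none of them vanishes.
\end{prop}

\begin{proof}
Put $\lambda_j=\lambda(\dv R_j)$. Then $\rho^{-j}\log|\lambda_j|$ has a positive limit as $j\to\infty$. By Theorem~\ref{thm:dynamics}$(a)$ for $a=X_{R_0}$, the numbers $\epsilon_j=|a_j/\lambda_j-1|+|\lambda_{j-1}\lambda_j|^{-1}$ satisfy $\sum_{j\ge0}\epsilon_j<\infty$.

Fix $i$, and set $u_{i-2}=0$, $u_{i-1}=1$ and $u_j=m_{i,j}/(\lambda_i\cdots\lambda_j)$ for $j\ge i$. The first recursion in \eqref{eq:rec} gives
\[
|u_j-u_{j-1}|\le\epsilon_j\max(|u_{j-1}|,|u_{j-2}|).
\]
Hence $|u_j|\le\prod_{l=i}^j(1+\epsilon_l)$, the sequence $(u_j)$ converges, and $|\ell_i-1|\le\prod_{l\ge i}(1+\epsilon_l)-1$. Thus $\ell_i\to1$. The second recursion gives
\[
\ell_i=\frac{a_i}{\lambda_i}\,\ell_{i+1}-\frac{\ell_{i+2}}{\lambda_i\lambda_{i+1}}.
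\]
If two consecutive limits vanished, so would all later ones, which is impossible.

Suppose that $\ell_i=0$. Then $\ell_{i+1}\ne0$, so $m_{i,j}/m_{i+1,j}\to0$ and $|m_{i+1,j+1}/m_{i+1,j}|\to\infty$. By the unimodular rule and telescoping, for large $j$,
\[
m_{i,j}=m_{i+1,j}\sum_{l\ge j}\frac1{m_{i+1,l}\,m_{i+1,l+1}},
\]
and this tends to $0$. For integral $f$, the diagonal would then contain two consecutive zeros, contrary to the unimodular rule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the wild case]
Fix a regular component and $i\in\ZZ$. By \eqref{eq:cox},
\begin{equation}\label{eq:dim}
\rho^{-j}\dv M_{i,j}\to\frac{\rho}{\rho-1}\,w(\dv R_0)\,v\qquad\text{as }j\to\infty,
\end{equation}
and this is a positive multiple of $v$.

If $f$ is not escaping, then \eqref{eq:D} and Theorem~\ref{thm:dynamics}$(b)$ give
\[
0\le\log\|D_{i,j}\|\le\sum_{l=i}^j\log(1+|a_l|)=O(\theta^j).
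\]
So the theorem holds with $\gamma(f)=0$.

If $f$ has growth character $\lambda$, then by Proposition~\ref{prop:entries}, in the notation of its proof,
\[
\frac{D_{i,j}}{\lambda(\dv M_{i,j})}\to\begin{pmatrix}\ell_i&-\ell_{i+1}/\lambda_i\\0&0\end{pmatrix}\ne0.
\]
Hence $\log\|D_{i,j}\|=\log|\lambda(\dv M_{i,j})|+O(1)$. By \eqref{eq:dim}, the theorem holds with $\gamma(f)$ equal to the rate of $\lambda$.
\end{proof}

In particular, $\gamma(f)>0$ if and only if $f$ is escaping. We do not determine the best value of $\theta$. The next example shows that doubly exponential growth does occur in case $(b)$, even for integral specialisations.

\begin{ex}
Let $Q$ have arrows $3\to1$, $3\to2$, $4\to3$ and three arrows $5\to4$. Evaluate the generators in $\cG$ at $(x_1,\dots,x_5)=(u,u,-1,1,-1)$ and let $u\to0$. The limits exist, and they define a specialisation $f$ which vanishes on $x_1,x_2,x_1',x_2'$.

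Give $x_1$ degree $1$, give $x_2$ degree $-1$, and give the other $x_i$ degree $0$. The generators are homogeneous, and $f$ vanishes on those of non-zero degree. It therefore vanishes on $x_1(t)$, which is homogeneous of degree $(-1)^t$. So $f$ is not escaping. By \eqref{eq:mesh} we have $f(x_3(t))=-1$ for all $t$, and the values of $f$ on $x_4(0),-x_5(0),x_4(1),-x_5(1),\dots$ satisfy $b_{k-1}b_{k+1}=1+b_k^3$. They are $1,1,2,9,365,5403014,\dots$, and grow doubly exponentially.
\end{ex}

\section{Growth behaviour of positive and integral specialisations}\label{sec:integral}

The friezes of triangulations come from positive integral specialisations. We now decide which case of Theorem~\ref{thm:dynamics} holds under either of these two assumptions.

\begin{thm}\label{thm:positive}
Let $Q$ be wild.
\begin{itemize}
\item[$(a)$] If $f$ is positive, then $\gamma(f)>0$.
\item[$(b)$] If $f$ is integral, then $\gamma(f)=0$ if and only if $f\sigma^N=f$ for some $N\ge1$, or $f(x_i(t))=0$ for some $i$ and infinitely many $t\ge0$.
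\end{itemize}
\end{thm}

Let $A$ be the matrix whose $(i,j)$ entry is the number of arrows $i\to j$. For $\beta>0$, let $\mu(\beta)$ be the Perron root of the irreducible matrix $A^{\mathsf T}+\beta A$. We need the inequality
\begin{equation}\label{eq:perron}
\mu(\beta)>1+\beta\qquad\text{for }1\le\beta<\rho.
\end{equation}
Taking weights in \eqref{eq:mesh} shows that the positive vector $(w(x_i))_i$ is an eigenvector of $A^{\mathsf T}+\rho A$ with eigenvalue $1+\rho$. So $\mu(\rho)=1+\rho$. By Levinger's theorem \cite{Le,Ba}, the spectral radius of $(1-s)A+sA^{\mathsf T}$ is non-decreasing for $s\in[0,\frac12]$. It is continuous, analytic on $(0,1)$, and takes the values $0$ at $s=0$ and $1$ at $s=1/(1+\rho)$. It is therefore strictly increasing on $[0,\frac12]$, and \eqref{eq:perron} follows by putting $s=1/(1+\beta)$.

\begin{lem}\label{lem:bounded}
Suppose that $f$ is not escaping and that the numbers $|f(x_i(t)x_i(t+1))|$, for $t\ge0$, are bounded away from zero. Then they are bounded.
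\end{lem}

\begin{proof}
Define $V(t),\Delta(t)\in\RR^n$ by $V_i(t)=\log|f(x_i(t)x_i(t+1))|$ and $\Delta_i(t)=\log|1+f(y_i(t))^{-1}|$. From \eqref{eq:mesh} we get
\begin{equation}\label{eq:V}
V(t)+V(t+1)-A^{\mathsf T}V(t)-AV(t+1)=\Delta(t)+\Delta(t+1).
\end{equation}
If $|1+y|\ge c>0$, then $|1+y^{-1}|\ge c/(1+c)$. So the coordinates of the left-hand side are bounded below. This remains true when we add a constant to all $V_i(t)$, and we do so to arrange that $V_i(t)\ge1$. By Theorem~\ref{thm:dynamics}, the number $\alpha=\limsup|V(t)|^{1/t}$ lies in $[1,\theta]$.

Fix $\beta_0\in(\theta,\rho)$. For $\beta\in(\alpha,\beta_0]$, put $S_k=\sum_{t\ge0}\beta^{-t}V(k+t)$, so that $S_{k+1}=\beta(S_k-V(k))$. Summing the lower bounds for the left-hand side of \eqref{eq:V} gives, coordinatewise,
\[
(A^{\mathsf T}+\beta A)S_k-(1+\beta)S_k\le\beta AV(k)+\frac{C}{\beta-1}\,(1,\dots,1)^{\mathsf T}
\]
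with $C$ independent of $k$ and $\beta$. Pair this with the normalised left Perron vector of $A^{\mathsf T}+\beta A$, which is positive and depends continuously on $\beta\in[1,\beta_0]$. By \eqref{eq:perron}, we obtain $|S_k|\le K\bigl(|V(k)|+(\beta-1)^{-1}\bigr)$ with $K>1$ independent of $k$ and $\beta$. Hence
\[
|S_{k+1}|=\beta\bigl(|S_k|-|V(k)|\bigr)\le\beta'|S_k|+\frac\beta{\beta-1},\qquad\beta'=\beta\Bigl(1-\frac1K\Bigr).
\]
Choose $\beta$ so close to $\alpha$ that $\beta'<\alpha$. As $|V(k)|\le|S_k|$, we get $\alpha\le\max(1,\beta')$. So $\alpha=1$ and $\beta'<1$. Thus $S_k$, and with it $V(k)$, is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
$(a)$ Suppose that $f$ is positive and not escaping. By \eqref{eq:mesh}, the numbers $V_i(t)=\log(1+f(y_i(t)))$ are positive, and by Lemma~\ref{lem:bounded} they are bounded for $t\ge0$. Hence $\Delta_i(t)\ge c$ for some $c>0$. Average \eqref{eq:V} over $0\le t<N$, and let $N\to\infty$ along a suitable subsequence. This gives a non-negative vector $\bar V$ such that all coordinates of $2\bar V-(A^{\mathsf T}+A)\bar V$ are positive. Pairing with the Perron vector of $A^{\mathsf T}+A$ contradicts $\mu(1)>2$.

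$(b)$ If $f$ is escaping, then $|f(x_i(t))|\to\infty$ for all $i$, so neither condition holds. Suppose that $f$ is not escaping and that the second condition fails. Replacing $f$ by some $f\sigma^k$, we may assume that $f(x_i(t))$ is a non-zero integer for all $i$ and all $t\ge0$. By Lemma~\ref{lem:bounded}, these integers are bounded. So there are $t\ge0$ and $N\ge1$ such that $f\sigma^t$ and $f\sigma^{t+N}$ take the same non-zero values on $x_1,\dots,x_n$. Since $\cA$ consists of Laurent polynomials in these variables, $f\sigma^t=f\sigma^{t+N}$, and hence $f\sigma^N=f$.
\end{proof}

We obtain the wild counterpart of the exponential growth established in \cite[Section~4]{BFPT}.

\begin{cor}
Let $Q$ be wild and let $f$ be positive and integral. Then $\gamma(f)>0$, and along every South-East diagonal of the frieze of every regular component,
\[
\log|m_{i,j}|\sim\gamma(f)\dim M_{i,j}\sim\gamma(f)\,w(\dv R_0)\,\frac{\rho^{j+1}}{\rho-1}\qquad\text{as }j\to\infty.
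\]
In particular, no such diagonal satisfies a linear recursion with constant coefficients.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:positive}$(a)$, Proposition~\ref{prop:entries} and \eqref{eq:dim}. Solutions of linear recursions with constant coefficients grow at most exponentially.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:trap}}\label{app}

We follow the relations \eqref{eq:mesh} one at a time. For $k=nt+i$ with $t\ge0$ and $1\le i\le n$, put
\[
x_k=x_i(t),\qquad p_k=p_i(t),\qquad q_k=p_k+p_{k+n},\qquad\rho_k=\rho^t.
\]
By our numbering of the vertices, \eqref{eq:mesh} has the form $x_kx_{k+n}=1+\prod_{k<l<k+n}x_l^{b_{kl}}$. Comparing the exponents of these monic elements gives $q_k=\sum_lb_{kl}p_l$. So any $n$ consecutive vectors $p_l$ form a basis of $\ZZ^n$. Let $\pi_k$ be the linear form with $\pi_k(p_l)=0$ for $k<l<k+n$ and $\pi_k(p_{k+n})=1$. Then $\pi_{k+n}=\pi_k\circ\Phi^{-1}$. By \eqref{eq:cox}, we have $q_k/w(q_k)\to v$, and there is $C$ with
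\begin{equation}\label{eq:est}
|p_k|,\,|q_k|,\,\|\pi_k\|\le C\rho_k,\qquad\frac{\rho_k}C\le w(q_k)\le C\rho_k,\qquad|\pi_k(q_l)|\le C\,\frac{\rho_l}{\rho_k}\quad(k\le l).
\end{equation}

Call a sequence $(\xi_k)_{k\ge k_0}$ of linear maps $\RR^n\to\CC$ \emph{admissible} if $\re\xi_k(q_k)\ge c\rho_k$ for some $c>0$ and all $k$, and
\begin{equation}\label{eq:xi}
\xi_{k+1}=\xi_k+G_k(\xi_k),\qquad G_k(\zeta):=\log\bigl(1+e^{-\zeta(q_k)}\bigr)\pi_k,
\end{equation}
with the principal branch of the logarithm. Suppose that $(\xi_k)$ is admissible and that a specialisation $f$ satisfies
\begin{equation}\label{eq:values}
f(x_l)=e^{\xi_k(p_l)}\qquad(k\le l<k+n)
\end{equation}
for $k=k_0$. The exchange relation gives $f(x_{k+n})=e^{\xi_k(p_{k+n})}(1+e^{-\xi_k(q_k)})$, so \eqref{eq:values} holds for all $k\ge k_0$ by induction. By \eqref{eq:est}, the $\xi_k$ converge to some $\xi$, and $(\xi-\xi_k)(p_k)$ and $(\xi-\xi_k)(q_k)$ are $O(e^{-c\rho_k/2})$. Moreover $\re\xi(v)=\lim\re\xi(q_k)/w(q_k)>0$. Therefore $e^\xi$ is a growth character for $f$.

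\begin{proof}[Proof of $(i)$]
Write $H=H(f)$ and choose $\xi_1$ satisfying \eqref{eq:values} for $k=1$. By hypothesis and the definition of $H$, we have $|\re\xi_1(p_i)-Hw(p_i)|\le\varepsilon Hw(p_i)$ for $1\le i\le n$. So $|\re\xi_1(d)-Hw(d)|\le C'\varepsilon H|d|$ for all $d$, with $C'$ depending only on $Q$. If $\varepsilon$ is small, \eqref{eq:est} gives $\re\xi_1(q_l)\ge H\rho_l/(2C)$ for all $l\ge1$.

We show by induction that \eqref{eq:xi} defines a sequence with $\re\xi_l(q_l)\ge\rho_l$. If this holds for all indices $k<l$, the corresponding logarithms in \eqref{eq:xi} have modulus less than $1$. Hence
\[
\re\xi_l(q_l)\ge\rho_l\Bigl(\frac H{2C}-C\sum_{k\ge1}\rho_k^{-1}\Bigr)\ge\rho_l,
\]
provided that $H_0$ is large. The sequence is admissible, so $f$ is escaping.
\end{proof}

\begin{proof}[Proof of $(ii)$]
Let $\lambda=e^\xi$ be a character with $\re\xi(v)>0$. There are a closed ball $\mathcal B$ about $\xi$ and $c>0$ such that $\re\zeta(q_k)\ge c\rho_k$ for all $\zeta\in\mathcal B$ and all large $k$. By \eqref{eq:est}, the supremum norm and the Lipschitz constant of $G_k$ on $\mathcal B$ are $O(\rho_k^2e^{-c\rho_k})$. For every sufficiently large $k_0$, the map
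\[
(\xi_k)_{k\ge k_0}\longmapsto\Bigl(\xi-\sum_{l\ge k}G_l(\xi_l)\Bigr)_{k\ge k_0}
\]
is therefore a contraction of the space of sequences in $\mathcal B$, with the supremum metric. Its fixed point is the unique admissible sequence $(\xi_k)_{k\ge k_0}$ in $\mathcal B$ converging to $\xi$. Take $k_0\equiv1\pmod n$. Then $x_{k_0},\dots,x_{k_0+n-1}$ is a cluster, so \eqref{eq:values} defines a specialisation $f$, and $f$ has growth character $\lambda$.

Now let $f'$ be any specialisation with growth character $\lambda$. For large $k$, define $\xi_k'$ by
\[
\xi_k'(p_l)=\xi(p_l)+\log\frac{f'(x_l)}{\lambda(p_l)}\qquad(k\le l<k+n).
\]
The coordinates of a fixed vector in the basis $p_k,\dots,p_{k+n-1}$ are $O(\rho_k)$, so $\xi'_k\to\xi$. The characters $e^{\xi'_k}$ depend only on $f'$, which shows that $f'$ determines $\lambda$. By the exchange relations, $\xi'_{k+1}$ and $\xi'_k+G_k(\xi'_k)$ have the same exponential on $\ZZ^n$. Both tend to $\xi$, so they are equal for large $k$. The uniqueness above now gives $\xi'_k=\xi_k$ for large $k$. Thus $f'$ and $f$ take the same non-zero values on a cluster, and $f'=f$.
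\end{proof}

\end{document}
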